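\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\di{\,\mathrm{d}}
\newcommand\cB{\mathcal{B}}
\newcommand\cP{\mathcal{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\jp[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ass}{Assumptions}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analysis of time-delayed Perona--Malik flows without spatial smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global existence, uniqueness and smoothness are established for planar Perona--Malik flows that are regularized by a time delay alone. The result holds for large data and for scalar or matrix-valued diffusivities, provided that the delayed quantity is a bounded function of the gradient with decaying derivative. When the squared gradient itself is delayed, one-dimensional solutions are shown to be global if its initial average has bounded second derivative, and to blow up for certain Lipschitz initial averages.
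\end{abstract}

\maketitle

\section{Introduction}

The Perona--Malik equation
\begin{equation}\label{eq:PM}
\partial_t u=\nabla\cdot\bigl(g(|\nabla u|^2)\nabla u\bigr),\qquad g(s)=\frac1{1+s}\quad\text{or}\quad g(s)=e^{-s},
\end{equation}
was proposed in \cite{PM} for removing noise from an image $u$ while keeping its edges. It is backward parabolic where the gradient is large, and its initial value problem is ill-posed \cite{Ki,KY}. The usual remedies make the diffusivity nonlocal in space \cite{CLMC,Gu}.

An alternative, which goes back to Nitzberg and Shiota \cite{NS}, is to let the diffusivity react with a \emph{time delay} $\tau>0$. Without any spatial smoothing, this gives
\begin{equation}\label{eq:NS}
\partial_t u=\nabla\cdot(g(v)\nabla u),\qquad \tau\partial_t v+v=|\nabla u|^2 .
\end{equation}
Belahmidi and Chambolle \cite{BC} replace the right-hand side of the second equation by a truncation,
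\begin{equation}\label{eq:BC}
\partial_t u=\nabla\cdot(g(v)\nabla u),\qquad \tau\partial_t v+v=\chi(|\nabla u|^2),
\end{equation}
where $\chi(s)$ is a version of $\min\{s,M\}$. One can also delay the diffusivity itself,
\begin{equation}\label{eq:CE}
\partial_t u=\nabla\cdot(v\nabla u),\qquad \tau\partial_t v+v=g(|\nabla u|^2).
\end{equation}
For $\tau=0$, this is \eqref{eq:PM} with no truncation. A matrix-valued model of this type is due to Cottet and El Ayyadi \cite{CE}.

The basic question about these models is whether the delay alone makes the problem globally well-posed. Local existence and uniqueness were proved by Belahmidi \cite{Be} in H\"older spaces, and by Amann \cite{Am} in Sobolev spaces for general memory kernels. Global existence is obtained in \cite{Am} for kernels that vanish near zero delay, which excludes \eqref{eq:NS}--\eqref{eq:CE}. The well-posedness result of \cite{CE} uses a mollified gradient. The strongest global result known to us is that of \cite{BC}, where weak solutions of \eqref{eq:BC} are constructed in two dimensions. To our knowledge, their uniqueness and their regularity have remained open.

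The difficulty is that $v$ solves an ordinary differential equation at each point and gains no spatial regularity. The standard estimate for the H\"older norm of $v$ contains the factor $\|\nabla u\|_{\infty}$, which in turn is bounded only by a power of that norm. This gives a superlinear differential inequality and hence only a local result.

\subsection{Novel contributions}
We answer the question affirmatively in the plane for a class of models that contains \eqref{eq:BC}, \eqref{eq:CE} and the matrix-valued model without mollification. For arbitrary $u_0\in H^1$ and $v_0\in W^{1,p_0}$, $p_0>2$, there is exactly one weak solution. It is global, depends Lipschitz continuously on the data, and is smooth for all times if the data and the constitutive functions are smooth.

For \eqref{eq:NS} with $g(s)=1/(1+s)$, the answer in the same class of data is negative: the gradient can blow up in arbitrarily short time, with $u_0$ smooth and $v_0$ Lipschitz. For one-dimensional data with $v_0\in W^{2,\infty}$, on the other hand, we show that it stays bounded on bounded time intervals.

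Our approach comes from the work of Bachmayr, Boisser\'ee and Kreusser \cite{BBK} on poroviscoelastic flows, where a parabolic equation is also coupled to a pointwise ordinary differential equation for its coefficient. We take two ideas from there. The first is to write the ordinary differential equation in integral form and to solve for the coefficient by contraction, using a Lipschitz estimate for the parabolic solution operator. The second is to remove an uncontrolled time derivative by absorbing it into the unknown of the ordinary differential equation. This is what drives both results on \eqref{eq:NS}.

The contraction in \cite{BBK} is local in time. We make it global by estimating $D^2u/(1+|\nabla u|)$ in $L^p$, $p>2$, \emph{linearly} in the gradient of the coefficient. The corresponding $L^2$ estimate rests on a classical Jacobian identity and is the counterpart of the $H^1$ bound for $v$ in \cite{BC}. To pass to $p>2$, we use the similarity principle of Bers, Nirenberg and Bojarski \cite{BN,Bo}, see also \cite{AIM}.

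We do not settle whether \eqref{eq:NS} can blow up from smooth, genuinely two-dimensional data, and we do not treat dimensions $d\geq3$.

\subsection{Outline}
Section \ref{sec:model} introduces the general model and the notion of solution. Bounded responses are treated in Section \ref{sec:bounded}, where the main results are Theorem \ref{th:main} and Corollary \ref{cor:smooth}. Section \ref{sec:quadratic} concerns \eqref{eq:NS} and leads to Theorems \ref{th:1d} and \ref{th:blowup}.

\subsection{Notation}
We work on a torus $\T^2=\R^2/(\ell_1\mathbb Z\times\ell_2\mathbb Z)$ with arbitrary periods, on which all constants may depend. We write $Q_T=(0,T)\times\T^2$, $\|\cdot\|_q$ for the norm of $L^q(\T^2)$, and $\jp\xi=(1+|\xi|^2)^{1/2}$. The complex derivatives are $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. For $\gamma\in(0,1)$, the space $X_T^\gamma$ consists of the functions on $\overline Q_T$ that are H\"older continuous with exponent $\gamma$ in space and $\gamma/2$ in time.

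\section{Description of the model}\label{sec:model}

\subsection{General time-delayed model}
We consider
\begin{equation}\label{eq:model}
\partial_t u=\nabla\cdot(A(v)\nabla u),\qquad \partial_t v+v=F(\nabla u),\qquad (u,v)|_{t=0}=(u_0,v_0),
\end{equation}
with scalar $u$ and $\R^m$-valued $v$. We call $F$ the \emph{response}. A general delay $\tau$ is reduced to $\tau=1$ by rescaling time and replacing $A$ by $\tau A$.

\begin{ass}\label{ass}
The set $V\subset\R^m$ is open and convex. The map $A\colon V\to\R^{2\times2}$ is locally Lipschitz, with symmetric positive definite values. The map $F\colon\R^2\to\overline V$ is bounded and locally Lipschitz, and
\begin{equation}\label{eq:DF}
|DF(\xi)|\le c_F\jp\xi^{-1}\quad\text{for a.e.\ }\xi\in\R^2 .
\end{equation}
\end{ass}

For \eqref{eq:BC}, we take $V=(-1,\infty)$, $A(v)=g(v)I$ and $F(\xi)=\chi(|\xi|^2)$, where $\chi\geq0$ is Lipschitz and eventually constant. For \eqref{eq:CE}, we take $V=(0,\infty)$, $A(v)=vI$ and $F(\xi)=g(|\xi|^2)$. Both functions $g$ in \eqref{eq:PM} are admissible in either case. For the model of \cite{CE}, $V$ is the cone of positive definite matrices and $A(v)=v$. Here $F$ is a Lipschitz map into $\overline V$ that equals the orthogonal projection onto $\xi^\perp$ for large $|\xi|$, so that \eqref{eq:DF} holds.

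\subsection{Mild and weak formulations}
A \emph{weak solution} on $(0,T)$ is a pair $(u,v)$ with $u\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ and $u(0)=u_0$ such that
\begin{subequations}\label{eq:weak}
\begin{align}
v(t)&=e^{-t}v_0+\int_0^te^{s-t}F(\nabla u(s))\di s &&\text{for }t\in[0,T],\label{eq:mild}\\
\partial_tu&=\nabla\cdot(A(v)\nabla u)&&\text{in $H^{-1}$ for a.e.\ }t\in(0,T).\label{eq:par}
\end{align}
\end{subequations}

Fix $T>0$ and a compact convex set $K_0\subset V$ containing the values of $v_0$. Let $K_1\subset\overline V$ be the closed convex hull of $F(\R^2)$, and set
\[
K=\{\theta y+(1-\theta)z\colon e^{-T}\le\theta\le1,\ y\in K_0,\ z\in K_1\},\qquad R=\max_{y\in K_0\cup K_1}|y| .
\]
Then $K$ is a compact convex subset of $V$. Hence $A$ has a Lipschitz constant $L$ on $K$ and satisfies $a_-I\le A\le a_+I$ there, with $a_->0$. Whatever $u$ is, the function defined by \eqref{eq:mild} belongs to
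\[
\mathcal V_T=\{v\colon Q_T\to K\ \text{measurable}\colon |\partial_tv|\le2R,\ v(0)=v_0\}.
\]

\begin{rem}
For \eqref{eq:BC} and \eqref{eq:CE}, Neumann conditions on a rectangle are included. Even reflection turns a weak solution of the Neumann problem into a periodic one. Conversely, once uniqueness is known, the periodic solution with even data is even and restricts to a solution of the Neumann problem.
\end{rem}

\section{Analysis of the model with bounded response}\label{sec:bounded}

Assumptions \ref{ass} are in force throughout this section. We first freeze time and regard \eqref{eq:par} as an elliptic equation with right-hand side $\partial_tu$.

\subsection{Elliptic problem}
Let $\cB$ be the periodic Beurling transform. It multiplies the Fourier coefficient with frequency $\zeta=\zeta_1+i\zeta_2\neq0$ by $\bar\zeta/\zeta$ and annihilates constants, so that $\cB\bar\partial\phi=\partial\phi$ for $\phi\in H^1$. It has norm one on $L^2$ and is bounded on $L^4$, see \cite[Ch.~4]{AIM} and \cite[Ch.~VII]{SW}. Set
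\[
k=\frac{a_+-a_-}{a_++a_-}<1 .
\]
By the Riesz--Thorin theorem, there is $r\in(2,3]$ such that $k\|\cB\|_{L^q\to L^q}\le(1+k)/2$ for $2\le q\le r$. For every measurable $\mu$ with $|\mu|\le k$, the Neumann series therefore gives
\begin{equation}\label{eq:neumann}
\|(I-\mu\cB)^{-1}\|_{L^q\to L^q}\le\frac2{1-k},\qquad 2\le q\le r,
\end{equation}
and the inverses for different $q$ agree.

We also use the following consequence of Trudinger's inequality \cite[Thm.~7.15]{GT}: if $s\in H^1(\T^2)$ has mean zero and $\|\nabla s\|_2\le E$, then
\begin{equation}\label{eq:trudinger}
\|e^{|s|}\|_q\le C(q,E)\qquad\text{for every }q<\infty .
\end{equation}

\begin{thm}\label{th:elliptic}
Let $2<p<r$, and let $a\in W^{1,p}(\T^2;\R^{2\times2})$ be symmetric with $a_-I\le a\le a_+I$. Let $u\in H^1$ solve $\nabla\cdot(a\nabla u)=f$ with $f\in L^4$. Then $u\in W^{2,p}$. If $\|\nabla a\|_2\le E$ and $\|\nabla a\|_p\le N$, then
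\begin{align}
\bigl\|\jp{\nabla u}^{-1}D^2u\bigr\|_2&\le C\|\nabla a\|_2+C\|f\|_2,\label{eq:ell2}\\
\bigl\|\jp{\nabla u}^{-1}D^2u\bigr\|_p&\le C\|\nabla a\|_p+C(E)\|f\|_4,\label{eq:ellp}\\
\|\nabla u\|_{W^{1,p}}&\le C(N)\|f\|_4 .\label{eq:ellinf}
\end{align}
The constants depend only on $a_\pm$, $p$ and the indicated arguments.
\end{thm}

\begin{proof}
It suffices to prove the estimates for $u\in W^{2,p}$. Indeed, mollifying $a$ and $f$ gives smooth solutions of mean zero, which are bounded in $W^{2,p}$ by \eqref{eq:ellinf}. Their weak limit solves the original equation and so differs from $u$ by a constant.

Set $w=\partial_1u-i\partial_2u$. Then $|w|=|\nabla u|$, $|\nabla w|=|D^2u|$, and
\[
a:D^2u=(\operatorname{tr}a)\,\bar\partial w+\operatorname{Re}(\beta\,\partial w),\qquad \beta=a_{11}-a_{22}+2ia_{12}.
\]
Since $|\beta|$ is the difference of the eigenvalues of $a$, we have $|\beta|\le k\operatorname{tr}a$. Moreover, $a:D^2u=f-(\nabla\cdot a)\cdot\nabla u$. Hence
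\begin{equation}\label{eq:beltrami}
\bar\partial w=\mu\,\partial w+\alpha w+h,\qquad |\mu|\le k,\quad|\alpha|\le C|\nabla a|,\quad|h|\le C|f|,
\end{equation}
where
\[
\mu=-\frac{\operatorname{Re}(\beta\,\partial w)}{(\operatorname{tr}a)\,\partial w},\qquad \alpha=-\frac{(\nabla\cdot a)\cdot\nabla u}{(\operatorname{tr}a)\,w},\qquad h=\frac f{\operatorname{tr}a},
\]
and a quotient is set to zero where its denominator vanishes.

We begin with \eqref{eq:ell2}. Write $w=w_1+iw_2$ and $\Psi(y)=\int_0^{y_1}(1+\sigma^2+y_2^2)^{-1}\di\sigma$. The Jacobian of the periodic map $(\Psi(w),w_2)$ equals $\jp w^{-2}(|\partial w|^2-|\bar\partial w|^2)$, and its integral over $\T^2$ vanishes. Together with \eqref{eq:beltrami}, this gives
\[
\bigl\|\jp w^{-1}\partial w\bigr\|_2=\bigl\|\jp w^{-1}\bar\partial w\bigr\|_2\le k\bigl\|\jp w^{-1}\partial w\bigr\|_2+\|\alpha\|_2+\|h\|_2 .
\]
Since $k<1$, we obtain \eqref{eq:ell2}.

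For the other estimates, we factor out the term $\alpha w$. Let $\omega=(I-\mu\cB)^{-1}\alpha$, let $c\in\mathbb C$ be the mean of $\omega$, and let $s$ be the periodic solution of $\bar\partial s=\omega-c$ with mean zero. Then $\partial s=\cB\omega$, and \eqref{eq:neumann} yields
\begin{equation}\label{eq:s}
\bar\partial s-\mu\,\partial s=\alpha-c,\qquad |c|+\|\nabla s\|_q\le C\|\nabla a\|_q\quad\text{for }q\in\{2,p\}.
\end{equation}
In particular, $s$ is bounded and $\phi=e^{-s}w$ belongs to $W^{1,p}$. By \eqref{eq:beltrami} and \eqref{eq:s},
\[
(I-\mu\cB)\bar\partial\phi=\bar\partial\phi-\mu\,\partial\phi=e^{-s}h+c\phi .
\]
The right-hand side lies in $L^r$. Thus $\phi\in W^{1,r}$ by \eqref{eq:neumann}, and since $r\le3$,
\[
\|\nabla\phi\|_r\le C\|e^{|s|}\|_{12}\|f\|_4+CE\|\phi\|_r .
\]
We absorb the last term by the interpolation inequality $\|\phi\|_r\le\epsilon\|\nabla\phi\|_r+C_\epsilon\|\phi\|_1$. Testing the equation with $u$ gives $\|w\|_2\le C\|f\|_2$, so that $\|\phi\|_1\le C\|e^{|s|}\|_2\|f\|_2$. With \eqref{eq:trudinger}, we arrive at
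\begin{equation}\label{eq:phi}
\|\phi\|_{W^{1,r}}\le C(E)\|f\|_4 .
\end{equation}

Now $\nabla w=w\nabla s+e^s\nabla\phi$. Dividing by $\jp w$ removes the factor $w$ from the first term, and therefore
\[
\bigl\|\jp w^{-1}\nabla w\bigr\|_p\le\|\nabla s\|_p+\|e^{|s|}\|_{pr/(r-p)}\|\nabla\phi\|_r .
\]
In view of \eqref{eq:trudinger}, \eqref{eq:s} and \eqref{eq:phi}, this proves \eqref{eq:ellp}. Finally, $\|e^s\|_{W^{1,p}}\le C(N)$ by Morrey's inequality. Since $W^{1,p}$ is an algebra and $\|\nabla a\|_2\le CN$, the estimate \eqref{eq:ellinf} follows from $w=e^s\phi$ and \eqref{eq:phi}.
\end{proof}

The point of \eqref{eq:ellp} is that its nonlinear constant involves only $\|\nabla a\|_2$, which is controlled beforehand by \eqref{eq:ell2}.

\subsection{Parabolic problem}
Let $u_0\in H^1$. For $v\in\mathcal V_T$, we denote by $\cP(v)$ the unique weak solution of the linear equation \eqref{eq:par} with initial value $u_0$. The following bounds require no spatial regularity of $v$. They are proved in Appendix \ref{app}.

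\begin{lem}\label{lem:time}
There is a constant $C_0$, depending only on $T$, $a_\pm$, $LR$ and $\|u_0\|_{H^1}$, such that for all $v\in\mathcal V_T$, the function $u=\cP(v)$ satisfies
\begin{equation}\label{eq:time}
\sup_{t\le T}\|u(t)\|_{H^1}^2+\int_0^T\Bigl(\|\partial_tu\|_2^2+t\|\nabla\partial_tu\|_2^2+t^2\|\partial_tu\|_4^4+\|\partial_tu\|_4\Bigr)\di t\le C_0 .
\end{equation}
\end{lem}

The dependence on the coefficient is controlled as follows.

\begin{lem}\label{lem:lip}
Let $v,\tilde v\colon Q_T\to K$ be measurable, and let $u,\tilde u$ be corresponding weak solutions of \eqref{eq:par} with initial values $u_0,\tilde u_0\in L^2$. Then for $t\le T$,
\begin{equation}\label{eq:lip}
\|(u-\tilde u)(t)\|_2^2+a_-\int_0^t\|\nabla(u-\tilde u)\|_2^2\di s\le\|u_0-\tilde u_0\|_2^2+\frac{L^2}{a_-}\int_0^t\bigl\||v-\tilde v|\,|\nabla u|\bigr\|_2^2\di s .
\end{equation}
\end{lem}

\begin{proof}
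The difference $y=u-\tilde u$ solves
\[
\partial_ty=\nabla\cdot(A(\tilde v)\nabla y)+\nabla\cdot\bigl((A(v)-A(\tilde v))\nabla u\bigr).
\]
We test with $y$ and apply Young's inequality.
\end{proof}

\subsection{Coupled problem}
Let $v_0\in W^{1,p_0}$ with $p_0>2$, and fix $p\in(2,r)$ with $p\le p_0$. Weak solutions correspond to fixed points of the map $\Xi\colon\mathcal V_T\to\mathcal V_T$ given by
\[
\Xi[v](t)=e^{-t}v_0+\int_0^te^{s-t}F\bigl(\nabla\cP(v)(s)\bigr)\di s .
\]
For constants $E_0\geq\|\nabla v_0\|_2$, $N_0\geq\|\nabla v_0\|_p$ and $C_1,\lambda>0$, we set
\[
S_T=\bigl\{v\in\mathcal V_T\colon\|\nabla v(t)\|_2\le E_0e^{C_1t},\ \|\nabla v(t)\|_p\le N_0e^{C_1t}\text{ for all }t\in[0,T]\bigr\},
\]
\[
d_\lambda(v,\tilde v)=\sup_{0<t\le T}e^{-\lambda t}\,t^{-1/2}\|v(t)-\tilde v(t)\|_2 .
\]
The set $S_T$ contains the function that equals $v_0$ at all times. The metric is finite on $S_T$, because $\|v(t)-\tilde v(t)\|_\infty\le4Rt$. It is complete, because the conditions defining $S_T$ are preserved under convergence in $L^2$ at each time.

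\begin{prp}\label{prp:contr}
For every $T>0$, the constants can be chosen such that the following statements hold.
\begin{enumerate}
\item[(i)] $\Xi$ maps $S_T$ into itself.
\item[(ii)] For $v\in S_T$ and $u=\cP(v)$, the function $m(t)=t\|\nabla u(t)\|_\infty^2$ is bounded in $L^2(0,T)$, uniformly in $v$.
\item[(iii)] $\Xi$ is a contraction on $(S_T,d_\lambda)$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $v\in S_T$ and $u=\cP(v)$. By Lemma \ref{lem:time}, for a.e.\ $t$ we can apply Theorem \ref{th:elliptic} with $a=A(v(t))$ and $f=\partial_tu(t)$. Here $|\nabla a|\le L|\nabla v|$. Since $\nabla u(t)\in W^{1,p}$ is differentiable almost everywhere, \eqref{eq:DF} gives
\[
|\nabla[F(\nabla u)]|\le c_F\jp{\nabla u}^{-1}|D^2u|\quad\text{a.e.}
\]

Let $C$ be the larger of the constants so denoted in \eqref{eq:ell2} and \eqref{eq:ellp}, and take $C_1=c_FCL$. From \eqref{eq:ell2} and \eqref{eq:time}, we obtain
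\[
\|\nabla\Xi[v](t)\|_2\le E_0+C_1\int_0^t\|\nabla v(s)\|_2\di s\le E_0e^{C_1t},\qquad E_0:=\|\nabla v_0\|_2+c_FC\sqrt{TC_0}.
\]
With $E_0$ fixed, \eqref{eq:ellp} applies with $E=LE_0e^{C_1T}$ and gives
\[
\|\nabla\Xi[v](t)\|_p\le N_0+C_1\int_0^t\|\nabla v(s)\|_p\di s\le N_0e^{C_1t},\qquad N_0:=\|\nabla v_0\|_p+c_FC(E)C_0 .
\]
This proves (i).

By \eqref{eq:ellinf} with $N=LN_0e^{C_1T}$, we have $m(t)\le Ct\|\partial_tu(t)\|_4^2$. Thus (ii) follows from \eqref{eq:time}.

For (iii), let $v,\tilde v\in S_T$, $u=\cP(v)$, $\tilde u=\cP(\tilde v)$ and $d=d_\lambda(v,\tilde v)$. Lemma \ref{lem:lip} and (ii) yield
\[
\int_0^t\|\nabla(u-\tilde u)\|_2^2\di s\le Cd^2\int_0^tm(s)e^{2\lambda s}\di s\le C\lambda^{-1/2}e^{2\lambda t}d^2
\]
with $C$ independent of $\lambda$. Since $F$ has Lipschitz constant $c_F$,
\[
\|\Xi[v](t)-\Xi[\tilde v](t)\|_2^2\le c_F^2\,t\int_0^t\|\nabla(u-\tilde u)\|_2^2\di s .
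\]
Hence $d_\lambda(\Xi[v],\Xi[\tilde v])^2\le C\lambda^{-1/2}d^2$, and it remains to take $\lambda$ large.
\end{proof}

As $T$ was arbitrary, we obtain global well-posedness.

\begin{thm}\label{th:main}
Let Assumptions \ref{ass} hold. Let $u_0\in H^1(\T^2)$, and let $v_0\in W^{1,p_0}(\T^2;\R^m)$, $p_0>2$, take its values in a compact convex set $K_0\subset V$. Then the following statements hold for every $T>0$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:model} has exactly one weak solution on $(0,T)$. It satisfies \eqref{eq:time}, and for some $p>2$,
\[
v\in L^\infty(0,T;W^{1,p}),\qquad u\in L^1(0,T;W^{2,p}).
\]
\item[(ii)] Let $(\tilde u,\tilde v)$ be any weak solution with data $\tilde u_0\in L^2$ and $\tilde v_0\colon\T^2\to K_0$ measurable. Then
\[
\sup_{t\le T}\bigl(\|u-\tilde u\|_2^2+\|v-\tilde v\|_2^2\bigr)+\int_0^T\|\nabla(u-\tilde u)\|_2^2\di t\le C\bigl(\|u_0-\tilde u_0\|_2^2+\|v_0-\tilde v_0\|_\infty^2\bigr),
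\]
where $C$ does not depend on $(\tilde u,\tilde v)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prp:contr}, $\Xi$ has a fixed point $v\in S_T$. Then $(\cP(v),v)$ is a weak solution, and the regularity of $u=\cP(v)$ follows from \eqref{eq:ellinf} and \eqref{eq:time}. Uniqueness is a special case of (ii).

To prove (ii), note that $\tilde v$ takes values in $K$, and set $Y(t)=\int_0^t\|\nabla(u-\tilde u)\|_2^2\di s$. By \eqref{eq:mild},
\begin{equation}\label{eq:dv}
|v-\tilde v|(t)\le\|v_0-\tilde v_0\|_\infty+\varrho(t)\quad\text{with}\quad\|\varrho(t)\|_2^2\le c_F^2\,t\,Y(t).
\end{equation}
We insert this into \eqref{eq:lip}, estimating $\nabla u$ in $L^2$ for the first summand and in $L^\infty$ for the second. This gives
\[
\|(u-\tilde u)(t)\|_2^2+a_-Y(t)\le\|u_0-\tilde u_0\|_2^2+C\|v_0-\tilde v_0\|_\infty^2+C\int_0^tm(s)Y(s)\di s .
\]
Since $m$ is integrable, Gr\"onwall's inequality and \eqref{eq:dv} complete the proof.
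\end{proof}

\subsection{Higher regularity}
We use the Schauder estimate for equations in divergence form \cite[Chs.~IV and VI]{Li}. Let $a,G\in X_T^\gamma$ with $a_-I\le a\le a_+I$, and let $y_0\in C^{1,\gamma}(\T^2)$. Then the weak solution of $\partial_ty=\nabla\cdot(a\nabla y+G)$, $y(0)=y_0$, satisfies
\begin{equation}\label{eq:schauder}
\|\nabla y\|_{X_t^\gamma}\le C\bigl(\|y_0\|_{C^{1,\gamma}}+\|G\|_{X_t^\gamma}\bigr),\qquad 0<t\le T .
\end{equation}
Here $C$ depends on $T$, $\gamma$, $a_\pm$ and $\|a\|_{X_T^\gamma}$. It can be taken independent of $t$, as one sees by continuing $G$ constantly after time $t$.

\begin{cor}\label{cor:smooth}
In the setting of Theorem \ref{th:main}, let $u_0\in C^2(\T^2)$. Then $\nabla u$ is H\"older continuous on $\overline Q_T$ for every $T$. If $A$, $F$, $u_0$ and $v_0$ are of class $C^\infty$, then $u$ and $v$ are of class $C^\infty$ on $[0,\infty)\times\T^2$.
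\end{cor}

\begin{proof}
Let $\gamma=1-2/p$. By Morrey's inequality and the bound on $\partial_tv$, we have $v\in X_T^\gamma$. Hence $\nabla u\in X_T^\gamma$ by \eqref{eq:schauder}.

Now let all data be smooth. Suppose that the spatial derivatives of $v$ and $\nabla u$ up to order $n\geq0$ lie in $X_T^\gamma$. Let $y$ and $z$ be spatial difference quotients, with step $h$, of one and the same spatial derivative of order $n$ of $u$ and of $v$, respectively. By the product and chain rules,
\[
\partial_ty=\nabla\cdot\bigl(A(v)\nabla y+M_1z+G_1\bigr),\qquad\partial_tz+z=M_2\nabla y+G_2 .
\]
The coefficients $M_i$ and $G_i$ involve only derivatives of $v$ and $\nabla u$ of order at most $n$, their translates, and difference quotients of derivatives of order at most $n-1$. They are thus bounded in $X_T^\gamma$ uniformly in $h$.

Applying \eqref{eq:schauder} to the first equation and integrating the second one, we find
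\[
\|\nabla y\|_{X_t^\gamma}\le C\bigl(1+\|z\|_{X_t^\gamma}\bigr),\qquad\|z\|_{X_t^\gamma}^2\le C+C\int_0^t\|\nabla y\|_{X_s^\gamma}^2\di s .
\]
For the time increments of $z$, we have used the Cauchy--Schwarz inequality and $\gamma/2\le1/2$. Both norms are finite for fixed $h$, so Gr\"onwall's inequality bounds them uniformly in $h$. This proves the assertion for $n+1$. By induction, all spatial derivatives lie in $X_T^\gamma$, and the time derivatives are then obtained from \eqref{eq:model}.
\end{proof}

\section{Analysis of the model with quadratic response}\label{sec:quadratic}

We turn to \eqref{eq:NS} with the first diffusivity in \eqref{eq:PM}. Dividing $t$ by $\tau$, and $x$ and $u$ by $\sqrt\tau$, changes only the periods and leads to
\begin{equation}\label{eq:quad}
\partial_tu=\nabla\cdot\Bigl(\frac{\nabla u}{1+v}\Bigr),\qquad\partial_tv+v=|\nabla u|^2 .
\end{equation}
Throughout, $v_0\geq0$ is at least Lipschitz. We call a weak solution on $(0,T)$ \emph{regular} if $\nabla u\in L^\infty(Q_T)$.

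For $M>0$, let $\chi_M\geq0$ be smooth and eventually constant, with $\chi_M(s)=s$ on $[0,M]$. A pair with $|\nabla u|^2\le M$ solves \eqref{eq:quad} if and only if it solves \eqref{eq:BC} with $\tau=1$ and $\chi=\chi_M$. By Theorem \ref{th:main}, regular solutions are therefore unique.

If $u_0$ is smooth, the solution of the truncated problem has a continuous gradient by Corollary \ref{cor:smooth}. For $M>\|\nabla u_0\|_\infty^2$, it solves \eqref{eq:quad} up to the first time at which $\|\nabla u\|_\infty^2=M$. Letting $M\to\infty$, we obtain a solution on a maximal interval $[0,T_{\max})$ that is regular on every shorter interval. If $T_{\max}<\infty$, then
\begin{equation}\label{eq:alt}
\limsup_{t\to T_{\max}}\|\nabla u(t)\|_\infty=\infty .
\end{equation}

\subsection{One-dimensional reformulation}
From now on, the data depend only on $x=x_1$. By uniqueness, the same is true of regular solutions. Subscripts denote derivatives, and integrals in $x$ without limits extend over one period. We introduce the diffusivity, the flux and the energy density
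\[
a=\frac1{1+v}\in(0,1],\qquad q=au_x,\qquad\rho=au_x^2 .
\]

\begin{lem}\label{lem:ident}
A regular solution satisfies, almost everywhere,
\begin{align}
a_t&=a(1-a)-q^2,\qquad q_x=u_t,\label{eq:a}\\
\rho_t&=(q^2)_{xx}+(1-a)\rho-\rho^2-2u_t^2 .\label{eq:rho}
\end{align}
\end{lem}

\begin{proof}
The equations \eqref{eq:a} restate \eqref{eq:quad}. By \eqref{eq:time}, $q_{xx}=u_{xt}$ is square integrable away from $t=0$. Hence $\rho_t=a_tu_x^2+2qq_{xx}$. It remains to insert $a_tu_x^2=(1-a)\rho-\rho^2$ and $2qq_{xx}=(q^2)_{xx}-2u_t^2$.
\end{proof}

Differentiating the equation for $a$ twice produces the term $-(q^2)_{xx}$, for which there is no pointwise bound. By \eqref{eq:rho}, this term equals $-\rho_t$ up to terms of lower order or of favourable sign. As in \cite{BBK}, we absorb the time derivative into the unknown. For smooth solutions, $Z=a_{xx}+\rho$ satisfies the pointwise equation
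\begin{equation}\label{eq:Z}
Z_t=(1-2a)Z+a\rho-\rho^2-2a_x^2-2u_t^2 .
\end{equation}

\begin{rem}
Without the term $a(1-a)$ in \eqref{eq:a}, the system describes adiabatic shearing of a fluid whose viscosity decays exponentially with temperature. Working with the flux $q$ is standard for such models \cite{DH,BPV}, and we do not claim that identities like \eqref{eq:Z} are new in that setting.
\end{rem}

\subsection{Global existence}

\begin{thm}\label{th:1d}
Let $u_0\in W^{1,\infty}$ and $0\le v_0\in W^{2,\infty}$ depend only on $x_1$. Then \eqref{eq:quad} has a unique regular solution on $(0,T)$ for every $T>0$. If the data are smooth, then so is the solution, and
\begin{equation}\label{eq:bound}
\|u_x(t)\|_\infty\le(1+\|v_0\|_\infty)\,\|u_0'\|_\infty\exp\bigl(t+Z_0e^t\bigr),\qquad Z_0=\tfrac14+\max_xZ(0,x).
\end{equation}
\end{thm}

\begin{proof}
Suppose first that the data are smooth. By Corollary \ref{cor:smooth}, the solution is smooth for $t<T_{\max}$. We have $|1-2a|\le1$ and $a\rho-\rho^2\le\frac14$, so \eqref{eq:Z} gives $Z_t\le Z+\frac14$ wherever $Z\geq0$. Moreover, $\max_xZ(0,x)\geq0$ by periodicity. Hence $Z\le Z_0e^t$.

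At a spatial minimum of $a$, we have $a_{xx}\geq0$ and thus $\rho\le Z_0e^t$. At such a point,
\[
(\log a)_t=1-a-\rho\geq-Z_0e^t .
\]
For a.e.\ $t$, the derivative of the Lipschitz function $\min_x\log a(t,x)$ equals $(\log a)_t$ at a minimum point. It follows that
\[
\min_xa(t,x)\geq(1+\|v_0\|_\infty)^{-1}\exp(-Z_0e^t).
\]

The flux solves $q_t=aq_{xx}+(1-a-\rho)q$, so the maximum principle gives $|q|\le e^t\|u_0'\|_\infty$. Since $u_x=q/a$, we obtain \eqref{eq:bound}, and $T_{\max}=\infty$ by \eqref{eq:alt}.

For general data, we mollify $u_0$ and $v_0$. The right-hand side of \eqref{eq:bound} stays bounded for $t\le T$, so the resulting solutions satisfy $u_x^2\le M$ with one $M$. They therefore solve the same truncated problem. By Theorem \ref{th:main}(ii), they converge to the solution of that problem with data $(u_0,v_0)$. The limit satisfies $u_x^2\le M$ and thus solves \eqref{eq:quad}.
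\end{proof}

\subsection{Finite-time blow-up}
The last result shows that the conclusion of Theorem \ref{th:1d} fails for Lipschitz $v_0$, and that the growth conditions on $F$ cannot be dropped from Theorem \ref{th:main}. The proof uses a primitive of $Z$ to show that a corner of the diffusivity persists. The flux through the corner then exhausts the diffusivity there.

\begin{thm}\label{th:blowup}
For every $T\in(0,1]$, there are $u_0\in C^\infty$ and $0\le v_0\in W^{1,\infty}$, depending only on $x_1$, for which the solution of \eqref{eq:quad} has $T_{\max}\le T$. In particular, \eqref{eq:alt} holds.
\end{thm}

\begin{proof}
Write the period as $4\ell$. Let $\varphi$ be smooth on $[0,\ell]$, zero near $0$ and equal to $1$ on $[\ell/2,\ell]$. We extend it evenly about $\ell$ and oddly about $0$ to a smooth periodic function $u_0$. For $0<\epsilon<\frac13$, we set
\[
a_0(x)=\epsilon+\frac{\operatorname{dist}(x,2\ell\mathbb Z)}{2\ell},\qquad v_0=\frac1{a_0}-1,\qquad\cE_0=\int a_0(u_0')^2\di x .
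\]
The integral $\int_0^\ell x(\varphi')^2\di x$ can be made arbitrarily small, by smoothing a function that is affine in $\log x$ on $[\sigma^2,\sigma]$ and letting $\sigma\to0$. Choosing first $\varphi$ and then $\epsilon$, we can therefore make both $\cE_0$ and $\epsilon$ as small as we like. Below, $C$ depends only on $\ell$.

Suppose that $T_{\max}>T$. By uniqueness, $u$ is odd in $x$, while $a$ and $q$ are even. The functions $a$, $q$ and $\rho$ are continuous up to $t=0$. Integrating \eqref{eq:rho} over a period and applying Gr\"onwall's inequality, we obtain
\begin{equation}\label{eq:energy}
\int\rho(t)\di x+\int_0^t\!\!\int(\rho^2+2u_t^2)\di x\di s\le e^t\cE_0 .
\end{equation}

We first bound $a$ from below. Let $I(t,x)=\int_0^t(q^2)_x(s,x)\di s$. For a.e.\ $s$, the function $q(s)$ is even and belongs to $H^2$, so that $(q^2)_x(s,0)=0$. Integrating \eqref{eq:rho} over $(0,t)\times(0,x)$ thus gives
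\[
I(t,x)=\int_0^x\Bigl(\rho(t)-\rho(0)+\int_0^t\bigl(\rho^2+2u_t^2-(1-a)\rho\bigr)\di s\Bigr)\di y
\]
for a.e.\ $x\in(0,\ell)$. By \eqref{eq:energy}, $|I|\le e^t\cE_0\le3\cE_0$.

Theorem \ref{th:main} and \eqref{eq:a} show that $a\in H^1(0,T;H^1)$. For a.e.\ $x$, the function $b=a_x+I$ therefore solves
\[
b_t=(1-2a)(b-I),\qquad b(0)=\frac1{2\ell}.
\]
Since $|1-2a|\le1$ and $t\le1$, this yields $a_x\geq(2e\ell)^{-1}-12\cE_0$. For small $\cE_0$, we conclude that
\begin{equation}\label{eq:corner}
a(t,x)\geq\eta(t)+\frac x{6\ell}\quad\text{on }[0,T]\times[0,\ell],\qquad\text{where }\eta(t)=a(t,0)>0 .
\end{equation}

Next we estimate $u$ by the flux at the origin. We have $u(t,x)=\int_0^x(q/a)\di y$, and $|q(t,y)|\le|q(t,0)|+\sqrt y\,\|u_t(t)\|_{L^2(0,\ell)}$ because $q_x=u_t$. With \eqref{eq:corner}, we find
\[
|u(t,x)|\le C|q(t,0)|\log\frac e{\eta(t)}+C\|u_t(t)\|_{L^2(0,\ell)},\qquad0<x<\ell .
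\]
By \eqref{eq:a}, $q(t,0)^2\le\eta-\eta'$. In particular $\eta'\le\eta$, so that $\eta\le e\epsilon$. Consequently,
\[
\int_0^Tq(t,0)^2\log^2\frac e\eta\di t\le\sup_{0<s\le e\epsilon}s\log^2\frac es+\int_0^\epsilon\log^2\frac es\di s=:\delta(\epsilon),
\]
and $\delta(\epsilon)\to0$ as $\epsilon\to0$. Using \eqref{eq:energy} once more, we arrive at
\begin{equation}\label{eq:small}
\int_0^T\|u(t)\|_{L^2(0,\ell)}^2\di t\le C\bigl(\delta(\epsilon)+\cE_0\bigr).
\end{equation}

On the other hand, \eqref{eq:energy} gives $\|u(t)-u_0\|_{L^2(0,\ell)}\le C\sqrt{\cE_0}$, while $\|u_0\|_{L^2(0,\ell)}^2\geq\ell/2$. For small $\cE_0$, the left-hand side of \eqref{eq:small} is therefore at least $T\ell/4$. This is a contradiction if $\cE_0$ and $\epsilon$ are small enough.
\end{proof}

\appendix

\section{Estimates for the time derivative}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:time}]
Let $a=A(v)$, so that $|\partial_ta|\le B=2RL$. Let $y$ be a Fourier--Galerkin approximation of $u$, whose initial value is the projection of $u_0$. The Galerkin system is linear with coefficients that are Lipschitz in time. Hence $z=\partial_ty$ is Lipschitz in time as well.

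Testing the Galerkin system with $y$ and with $z$, and its time derivative with $tz$, gives
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|y\|_2^2+a_-\|\nabla y\|_2^2&\le0,\\
\|z\|_2^2+\frac12\frac{\mathrm d}{\mathrm dt}\int_{\T^2}a\nabla y\cdot\nabla y\di x&\le\frac B2\|\nabla y\|_2^2,\\
\frac12\frac{\mathrm d}{\mathrm dt}\bigl(t\|z\|_2^2\bigr)+\frac{a_-}2\,t\|\nabla z\|_2^2&\le\frac12\|z\|_2^2+\frac{B^2}{2a_-}\,t\|\nabla y\|_2^2 .
\end{align*}
Integrating these inequalities in turn, we obtain
\[
\sup_{t\le T}\bigl(\|y\|_{H^1}^2+t\|z\|_2^2\bigr)+\int_0^T\bigl(\|z\|_2^2+t\|\nabla z\|_2^2\bigr)\di t\le C\|u_0\|_{H^1}^2 .
\]
The approximations converge weakly to $u$, so the same bound holds for $u$ and $z=\partial_tu$.

Ladyzhenskaya's inequality $\|z\|_4^4\le C\|z\|_2^2\|z\|_{H^1}^2$ now bounds $\int_0^Tt^2\|z\|_4^4\di t$. Finally, by H\"older's inequality,
\[
\int_0^T\|z\|_4\di t\le\Bigl(\int_0^Tt^2\|z\|_4^4\di t\Bigr)^{1/4}\Bigl(\int_0^Tt^{-2/3}\di t\Bigr)^{3/4}.\qedhere
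\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann. Time-delayed Perona--Malik type problems. \emph{Acta Math. Univ. Comenian.} 76 (2007), 15--38.

\bibitem{AIM} K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

\bibitem{BBK} M.~Bachmayr, S.~Boisser\'ee, and L.~M.~Kreusser. Analysis of nonlinear poroviscoelastic flows with discontinuous porosities. arXiv preprint, 2023.

\bibitem{Be} A.~Belahmidi. \emph{\'Equations aux d\'eriv\'ees partielles appliqu\'ees \`a la restauration et \`a l'agrandissement des images}. PhD thesis, Universit\'e Paris-Dauphine, 2003.

\bibitem{BC} A.~Belahmidi and A.~Chambolle. Time-delay regularization of anisotropic diffusion and image processing. \emph{M2AN Math. Model. Numer. Anal.} 39 (2005), 231--251.

\bibitem{BN} L.~Bers and L.~Nirenberg. On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications. In \emph{Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali, Trieste 1954}, 111--140. Cremonese, 1955.

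\bibitem{BPV} M.~Bertsch, L.~A.~Peletier, and S.~M.~Verduyn Lunel. The effect of temperature dependent viscosity on shear flow of incompressible fluids. \emph{SIAM J. Math. Anal.} 22 (1991), 328--343.

\bibitem{Bo} B.~Bojarski. Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients. \emph{Mat. Sb.} 43 (1957), 451--503.

\bibitem{CLMC} F.~Catt\'e, P.-L.~Lions, J.-M.~Morel, and T.~Coll. Image selective smoothing and edge detection by nonlinear diffusion. \emph{SIAM J. Numer. Anal.} 29 (1992), 182--193.

\bibitem{CE} G.-H.~Cottet and M.~El Ayyadi. A Volterra type model for image processing. \emph{IEEE Trans. Image Process.} 7 (1998), 292--303.

\bibitem{DH} C.~M.~Dafermos and L.~Hsiao. Adiabatic shearing of incompressible fluids with temperature-dependent viscosity. \emph{Quart. Appl. Math.} 41 (1983), 45--58.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

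\bibitem{Gu} P.~Guidotti. A new well-posed nonlocal Perona--Malik type equation. arXiv:math/0702715.

\bibitem{Ki} S.~Kichenassamy. The Perona--Malik paradox. \emph{SIAM J. Appl. Math.} 57 (1997), 1328--1342.

\bibitem{KY} S.~Kim and B.~Yan. Convex integration and infinitely many weak solutions to the Perona--Malik equation in all dimensions. arXiv:1503.00772.

\bibitem{Li} G.~M.~Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{NS} M.~Nitzberg and T.~Shiota. Nonlinear image filtering with edge and corner enhancement. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 14 (1992), 826--833.

\bibitem{PM} P.~Perona and J.~Malik. Scale-space and edge detection using anisotropic diffusion. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 12 (1990), 629--639.

\bibitem{SW} E.~M.~Stein and G.~Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

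\end{thebibliography}

\end{document}
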